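\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\fq}{\F_q}
\newcommand{\cfq}{\overline{\F}_q}
\newcommand{\Vsm}{V_{\rm sm}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bl}{\boldsymbol{\ell}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Pencils and singular complete intersections]{Pencils,
Bertini's theorem and rational points of singular complete
intersections over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a projective complete intersection $V$ over $\fq$ of
dimension $r$, degree $\delta$ and multidegree $(d_i)$, singular in
dimension at most $s\le r-2$, and put $D:=\sum(d_i-1)$. We show, using
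the B\'ezout inequality, that a pencil of linear sections of $V$ of
codimension $s+1$ with one nonsingular member has at most
$D^{r-s}\delta$ singular members. This gives short proofs, with
smaller constants, of the effective Bertini theorem of Cafure, Matera
and Privitelli, of their conditions for the existence of smooth
$\fq$--rational points, and of their estimates on the number of
$\fq$--rational points. An example shows that the resulting Bertini
threshold $q>D^{r-s}\delta$ is optimal up to a constant factor for
normal surfaces in $\Pp^3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\fq$ is a field with $q$ elements and $\Pp^n$ is the
projective $n$--space over its algebraic closure $\cfq$. For
$Y\subset\Pp^n$ we write $Y(\fq)$ for the set of $\fq$--rational
points of $Y$, and we put
$$p_k:=|\Pp^k(\fq)|=q^k+\cdots+q+1.$$

We fix an ideal--theoretic complete intersection $V\subset\Pp^n$ over
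$\fq$. Its dimension is $r$, its multidegree is
$\bd:=(d_1,\ldots,d_{n-r})$, its smooth locus is $\Vsm$, and its
singular locus $\Sigma$ has dimension at most $s$, where
$0\le s\le r-2$. We set
$$\delta:=d_1\cdots d_{n-r},\qquad D:=\sum_{i=1}^{n-r}(d_i-1).$$

When $\Sigma$ is empty, a theorem of P. Deligne
\cite[Th\'eor\`eme 8.1]{Deligne74} gives
\begin{equation}\label{eq: Deligne}
\big||V(\fq)|-p_r\big|\le b_r'(n,\bd)\,q^{r/2},
\end{equation}
with $b_r'(n,\bd)$ the primitive middle Betti number. In the singular
case, C. Hooley and N. Katz \cite{Hooley91} bounded the left--hand
side by $\mathcal{O}(q^{(r+s+1)/2})$. S. Ghorpade and G. Lachaud
\cite{GhLa02} made this explicit, with a constant exponential in $n$.

Extending \cite{CaMa07}, A. Cafure, G. Matera and M. Privitelli
\cite{CaMaPr15} removed the exponential constant for
$s\in\{r-2,r-3\}$. Their work rests on an effective Bertini theorem,
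proved by means of generic polar varieties, Chow forms and
intersection theory in products of projective spaces. G. Matera,
M. P\'erez and M. Privitelli \cite{MaPePr16} later gave a shorter
proof of a variant, with threshold $D^{r-s-1}(D+r-s)\delta$, through
an incidence variety and a multivariate resultant. Together with a
second moment argument, it yields an explicit Hooley--Katz bound for
large $q$.

\subsection{Our contributions}
We derive the main results of \cite{CaMaPr15} from one elementary fact
about pencils (Proposition \ref{prop: pencil}). Statements of
\cite{CaMaPr15} are quoted and numbered as in its arXiv version. The
first result is the Bertini theorem (see Theorem \ref{th: Bertini}).

\begin{theorem}\label{th: Bertini intro}
If $q>D^{r-s}\delta$, then $V$ has a nonsingular linear section of
dimension $r-s-1$ which is defined over $\fq$ and contained in $\Vsm$.
\end{theorem}

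This is proved in \cite[Corollary 6.5]{CaMaPr15} for
$q>\max\{B_{\bd,s},D^{r-s}\delta\}$, where
$$B_{\bd,s}:=D^{r-s-2}\delta\big(((n-s)(r-s)+2)D+r-s-1\big)+\delta+1.$$
The introduction of that paper \cite[Theorem 1.1]{CaMaPr15} reports
the condition as $q>(n+1)^2D^{r-s-1}\delta$. That formulation follows
from Theorem \ref{th: Bertini intro} when $D\le(n+1)^2$, but it is
false in general: Proposition \ref{prop: example} is a counterexample.

Thresholds of the same shape as ours were obtained by E. Ballico
\cite{Ballico03} for hyperplane sections of nonsingular varieties, and
by S. Asgarli, L. Duan and K.-W. Lai \cite{AsDuLa} for linear sections
of nonsingular hypersurfaces. Both use the dual variety.

The proofs in \cite{CaMaPr15} and \cite{MaPePr16} construct a
hypersurface of small degree containing all the bad choices of linear
forms. We need no such hypersurface. We take a nonsingular section
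over $\cfq$ and move the coefficients of its equations into $\fq$ one
at a time. Each move takes place in a pencil. The singular loci of the
members of this pencil are disjoint, and their union is cut out by
forms of degree $D$, so the B\'ezout inequality bounds their number.

The second result follows by applying (\ref{eq: Deligne}) to the
section (see Corollary \ref{coro: existence}).

\begin{theorem}\label{th: existence intro}
The set $\Vsm(\fq)$ is nonempty if $s=r-2$ and $q>D^2\delta^2$, and
also if $s=r-3$ and $q>D^3\delta$.
\end{theorem}

The corresponding conditions in \cite[Theorem 1.2]{CaMaPr15} are
$q>2(D+2)^2\delta^2$ and $q>3D(D+2)^2\delta$.

Finally, we count the points of $V$ along the fibers of a linear
projection, as is done in \cite{CaMa07} and \cite{CaMaPr15}. The
singular fibers are controlled by the pencils through one nonsingular
fiber, so the projection need not be generic. This gives the third
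result (see Corollary \ref{coro: estimate}).

\begin{theorem}\label{th: estimate intro}
Let $S$ be either $V(\fq)$ or $\Vsm(\fq)$. For every $q$,
$$\big||S|-p_r\big|\le
\begin{cases}
(\delta(D-2)+2)\,q^{r-1/2}+5D^2\delta^2q^{r-1}&\text{if }s\le r-2,\\
5D^3\delta^2q^{r-1}&\text{if }s\le r-3.
\end{cases}$$
\end{theorem}

In place of $5$, \cite[Theorem 1.3]{CaMaPr15} has $14$ for $V(\fq)$,
and $8(r+1)$ and $34r-20$ for $\Vsm(\fq)$.

The Bertini theorem of \cite{CaMaPr15} also has a geometric form,
which bounds the degrees of the genericity condition on a projection
and of the locus of its singular fibers. The three theorems above do
not depend on it. We give a short proof of it as well, in Section
\ref{subsec: generic}.

\section{Notations and preliminary results}

If $V$ is a linear space, the theorems above are trivial. We therefore
assume $D\ge1$, so that $\delta\ge2$. We abbreviate
$$m:=r-s-1,\qquad E:=D^{m+1}\delta,\qquad b:=b_m'(n-s-1,\bd).$$

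The degree of a closed set $Y\subset\Pp^n$ is understood as the sum of
the degrees of all its irreducible components over $\cfq$. For a form
$G$ of positive degree we have the B\'ezout inequality
$\deg(Y\cap\{G=0\})\le\deg Y\cdot\deg G$ (see \cite{Heintz83}). If $Y$
is defined over $\fq$ and has pure dimension $k$, then
\cite[Proposition 12.1]{GhLa02} gives
\begin{equation}\label{eq: upper bound}
|Y(\fq)|\le p_k\deg Y.
\end{equation}
We shall also use the inequality $p_k\le 2q^k$. The following
consequence of the B\'ezout inequality goes back to J. Heintz and
C.-P. Schnorr \cite{HeSc80}.

\begin{lemma}\label{lemma: Bezout}
Let $Z$ be the zero locus, in a closed set $Y\subset\Pp^n$, of any
family of forms of degree $D$. Then $\deg Z\le D^{\dim Y}\deg Y$.
\end{lemma}
\begin{proof}
We use induction on $\dim Y$, and may suppose that $Y$ is irreducible
and $Z\ne Y$. Some form $G$ of the family does not vanish on $Y$. Then
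$Y\cap\{G=0\}$ is empty, or has dimension $\dim Y-1$ and degree at
most $D\deg Y$. In the latter case we apply the inductive hypothesis
to it.
\end{proof}

\subsection{Transversal sections}
Let $F_1,\ldots,F_{n-r}\in\fq[X_0,\ldots,X_n]$ be forms of degrees
$d_1,\ldots,d_{n-r}$ generating the ideal of $V$. We identify linear
forms over $\cfq$ with their vectors of coefficients. For $x\in V$,
Euler's identity shows that the linear forms $\nabla F_i(x)$ vanish at
$x$. They are linearly dependent exactly when $x\in\Sigma$.

For $k\le r$, we call a tuple $(\ell_1,\ldots,\ell_k)$ of linear forms
{\em transversal} if
\begin{equation}\label{eq: rows}
\nabla F_1(x),\ldots,\nabla F_{n-r}(x),\ \ell_1,\ldots,\ell_k
\end{equation}
are linearly independent at each point $x$ of $V\cap L$, where
$L:=\{\ell_1=\cdots=\ell_k=0\}$. As $V\cap L$ is nonempty, $L$ then
has codimension $k$. The condition holds for one basis of equations of
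$L$ if and only if it holds for all, so we also call $L$ transversal.
By the Jacobian criterion, $V\cap L$ is in this case a nonsingular
complete intersection in $L$, of dimension $r-k$ and multidegree
$\bd$, and it lies in $\Vsm$.

We recall the classical, non--effective Bertini theorem with its usual
proof (cf. \cite[Proposition 1.3]{GhLa02}).

\begin{lemma}\label{lemma: classical}
For $s<k\le r$, a generic $k$--tuple of linear forms over $\cfq$ is
transversal.
\end{lemma}
\begin{proof}
Let $T$ be the affine space of $k$--tuples. Let $I\subset V\times T$
be the closed set of pairs for which all $\ell_i(x)$ are zero and the
forms (\ref{eq: rows}) are dependent. The fiber of $I$ over
$x\in\Sigma$ has codimension $k>\dim\Sigma$ in $T$. For $x\in\Vsm$,
the forms vanishing at $x$, taken modulo the $\nabla F_i(x)$, make up
a vector space of dimension $r$. Dependence of $k$ vectors in this
space is a condition of codimension $r-k+1$. So the fiber over $x$ has
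codimension $k+(r-k+1)>r$. Hence $\dim I<\dim T$, and the image of $I$
in $T$ is not dense.
\end{proof}

\subsection{Betti numbers}
The formula of \cite[Theorem 4.1]{GhLa02} gives $b=\delta(D-2)+2$ for
$m=1$. For $m=2$ it gives
$$b=\delta\Big(\sum_{i\le j}(d_i-1)(d_j-1)-2D+3\Big)-3.$$
Here the sum is at most $D^2$, and $b=1$ when $D=1$. Consequently,
\begin{equation}\label{eq: Betti}
b\le D^m\delta\quad\text{for }m\in\{1,2\}.
\end{equation}

\section{Pencils of linear sections}

The next proposition is the key step. It assumes nothing about the
base locus of the pencil or the characteristic of the field.

\begin{proposition}\label{prop: pencil}
Let $\ell_1,\ldots,\ell_s,\alpha,\beta$ be linear forms over $\cfq$,
and put $h_t:=t_0\alpha+t_1\beta$ for $t=(t_0:t_1)\in\Pp^1$. If
$(\ell_1,\ldots,\ell_s,h_t)$ is transversal for one value $t=\tau$,
then it is transversal for all but at most $E$ values of $t$.
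\end{proposition}
\begin{proof}
The set $Y:=V\cap\{\ell_1=\cdots=\ell_s=0\}$ has degree at most
$\delta$. It has dimension at most $m+1$, because $Y\cap\{h_\tau=0\}$
has dimension $m$. The coordinates of the exterior product
$$\omega(x):=\nabla F_1(x)\wedge\cdots\wedge\nabla F_{n-r}(x)
\wedge\ell_1\wedge\cdots\wedge\ell_s$$
are forms of degree $D$ in $x$. Define
\begin{align*}
Z_t&:=\{x\in Y: h_t(x)=0,\ \omega(x)\wedge h_t=0\},\\
Z&:=\{x\in Y:\omega(x)\wedge\alpha\wedge\beta=0\}.
\end{align*}
We must bound the number of $t$ with $Z_t\ne\emptyset$. We make three
observations.

{\em The sets $Z_t$ are pairwise disjoint.} The equations of $Z_t$ are
linear in $t$. A point lying in two of these sets would thus lie in
all of them, whereas $Z_\tau$ is empty.

{\em Only finitely many $Z_t$ are nonempty.} The values of $t$ in
question form the projection of a closed subset of $Y\times\Pp^1$.
This projection is closed in $\Pp^1$ and omits $\tau$.

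{\em The union of the $Z_t$ is $Z$.} Clearly $Z_t\subset Z$. Let
$x\in Z$. If $\omega(x)=0$, then $x\in Z_t$ for any $t$ with
$h_t(x)=0$. If $\omega(x)\ne0$, then some $h_t$ is a linear
combination of the factors of $\omega(x)$. All these factors vanish at
$x$, so $h_t(x)=0$ and $x\in Z_t$.

Thus the nonempty $Z_t$ partition $Z$ into finitely many closed sets,
each of which must contain an irreducible component of $Z$. By Lemma
\ref{lemma: Bezout}, their number is at most
$\deg Z\le D^{m+1}\delta=E$.
\end{proof}

\section{The effective Bertini theorem}

We can now prove Theorem \ref{th: Bertini intro}. The argument
imitates the standard proof that a nonzero polynomial with partial
degrees less than $q$ does not vanish at all $\fq$--rational points.

\begin{theorem}\label{th: Bertini}
If $q>E$, there is a transversal tuple $(\ell_1,\ldots,\ell_{s+1})$
with coefficients in $\fq$.
\end{theorem}
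\begin{proof}
Transversal $(s+1)$--tuples exist over $\cfq$ by Lemma
\ref{lemma: classical}. Choose one with as few coefficients outside
$\fq$ as possible. Suppose that it has such a coefficient, say the
coefficient $c$ of $X_j$ in $\ell_{s+1}$, and write
$\ell_{s+1}=\alpha+cX_j$. Since $q>E$, Proposition \ref{prop: pencil}
yields $c'\in\fq$ such that $(\ell_1,\ldots,\ell_s,\alpha+c'X_j)$ is
transversal. This contradicts our choice.
\end{proof}

We fix some notation for projections. Given independent linear forms
$\bl:=(\ell_0,\ldots,\ell_{s+1})$ with common zero locus $L$, let
$$\pi:\Pp^n\setminus L\to\Pp^{s+1},\qquad
\pi(x):=(\ell_0(x):\cdots:\ell_{s+1}(x)).$$
For $y\in\Pp^{s+1}$, the set $L_y:=L\cup\pi^{-1}(y)$ is a linear space
of codimension $s+1$, in which $L$ is a hyperplane. Hence, if
$\dim(V\cap L)=m-1$, then every $V\cap L_y$ has pure dimension $m$ and
is the Zariski closure of the fiber $V\cap\pi^{-1}(y)$.

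The two subsections that follow are not used in the rest of the paper.

\subsection{The singular fibers of a generic projection}
\label{subsec: generic}
The next result is \cite[Theorem 6.3]{CaMaPr15}, where the bound on
the degree of the genericity condition is the larger number
$B_{\bd,s}$. The set $W$ is obtained as in that paper. The idea of
applying a resultant to linear combinations of minors comes from
\cite[Theorem 3.5]{MaPePr16}. We avoid the study of incidence
varieties made in both papers by choosing the combinations on a single
nonsingular section.

Two standard facts are needed. First, the resultant of $n+1$ forms of
prescribed positive degrees in $X_0,\ldots,X_n$ is a polynomial in
their coefficients which vanishes exactly when they have a common zero
in $\Pp^n$. It is homogeneous in the coefficients of each form, of
degree the product of the degrees of the others \cite{Jouanolou91}.
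Second, a linear projection does not increase the degree of a closed
set \cite[Lemma 2.1]{CaMa07}.

\begin{theorem}\label{th: generic}
There is a nonzero polynomial $R(\bl)$ over $\cfq$, homogeneous of
degree $D^{m-1}\delta((m+2)D+m)$ in the coefficients of each of
$\ell_0,\ldots,\ell_{s+1}$, such that $R(\bl)\ne0$ implies the
following. The tuple $\bl$ is transversal, and $L_y$ is transversal
for all $y$ outside a closed set $W\subset\Pp^{s+1}$ of dimension at
most $s$ and degree at most $E$.
\end{theorem}
\begin{proof}
The coordinates of
$$\Omega(x,\bl):=\nabla F_1(x)\wedge\cdots\wedge\nabla F_{n-r}(x)
\wedge\ell_0\wedge\cdots\wedge\ell_{s+1}$$
have degree $D$ in $x$ and are linear in each $\ell_i$. By Lemma
\ref{lemma: classical} we can fix a transversal $\bl^*$ for which
$(\ell_1^*,\ldots,\ell_{s+1}^*)$ is also transversal. These two tuples
define sections $Y'\subset Y$ of $V$, of dimensions $m-1$ and $m$.

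We have $\Omega(x,\bl^*)\ne0$ for all $x\in Y$. On $Y'$ this is
transversality. For $x\in Y\setminus Y'$, the factors other than
$\ell_0^*$ are independent and vanish at $x$, while
$\ell_0^*(x)\ne0$. Therefore a generic linear combination of the
coordinates of $\Omega(\cdot,\bl^*)$ lowers the dimension of any given
nonempty closed subset of $Y$. Choosing such combinations
successively, we get combinations $G_1,\ldots,G_{m+1}$ of the
coordinates of $\Omega$ such that, for $\bl=\bl^*$, the first $m$ have
no common zero on $Y'$ and all $m+1$ have no common zero on $Y$. With
$G_j=G_j(X,\bl)$, put
\begin{align*}
R_1(\bl)&:=\Res(F_1,\ldots,F_{n-r},\ell_1^*,\ldots,\ell_{s+1}^*,
G_1,\ldots,G_{m+1}),\\
R_2(\bl)&:=\Res(F_1,\ldots,F_{n-r},\ell_0,\ldots,\ell_{s+1},
G_1,\ldots,G_m).
\end{align*}
Neither vanishes at $\bl^*$. Their degrees in each $\ell_i$ are
$(m+1)D^m\delta$ and $D^m\delta+mD^{m-1}\delta$, so $R:=R_1R_2$ has
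the stated degree.

Let $R(\bl)\ne0$ and $C:=V\cap\{G_1=\cdots=G_{m+1}=0\}$. Then
$\deg C\le E$, and $\Omega(\cdot,\bl)$ has no zero on $V\setminus C$.
Since $R_1(\bl)\ne0$, the set $C$ misses a linear space of codimension
$s+1$, so $\dim C\le s$. Since $R_2(\bl)\ne0$, it misses $L$. Hence
$\bl$ is transversal, and $W:=\pi(C)$ is closed, of dimension at most
$s$ and degree at most $E$. If $y\notin W$, then $L_y$ misses $C$. Its
equations are $s+1$ independent combinations of the $\ell_i$, so it is
transversal.
\end{proof}

\subsection{On the order of the threshold}
For normal surfaces in $\Pp^3$, where $r=2$ and $s=0$, the threshold
$D^2\delta$ of Theorem \ref{th: Bertini} cannot be lowered to
$D^2\delta/27$, nor to $(n+1)^2D^{r-s-1}\delta=16D\delta$. To see
this, we place singular points on a standard blocking set (see
\cite{LoViWaWh25} for this device in the case of plane curves).

\begin{proposition}\label{prop: example}
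Let $p\ge149$ be a prime and $q:=p^3$. There is a surface
$V\subset\Pp^3$ over $\fq$ of degree $\delta=3p$, with finitely many
singular points, all of whose plane sections over $\fq$ are singular.
It satisfies $q>D^2\delta/27$ and $q>144p^2>16D\delta$.
\end{proposition}
\begin{proof}
Identify $\Pp^2$ with $\{X_0=0\}$. The form
$$H:=X_1X_2X_3\prod_{1\le i<j\le3}(X_i^{p-1}-X_j^{p-1})$$
defines the $3p$ lines over $\F_p$ that pass through a vertex of the
triangle $X_1X_2X_3=0$. Each point of $\Pp^2(\F_p)$ lies on at least
two of them, so the singular locus of $\{H=0\}$ is exactly
$\Pp^2(\F_p)$. Take a basis $a_1,a_2,a_3$ of $\fq$ over $\F_p$, and
let $V$ be defined by
$$F:=H+X_0^p\sum_{i=1}^3a_iU_i^2,\qquad U_i:=X_i^p-X_iX_0^{p-1}.$$
Put $\Sigma:=\{F=0,\nabla F=0\}$. Both summands of $F$ vanish to order
at least two on $\Pp^3(\F_p)$, so $\Pp^3(\F_p)\subset\Sigma$. Moreover
$\Sigma\cap\{X_0=0\}=\Pp^2(\F_p)$.

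Since $p$ divides $\deg H$, Euler's identity gives
$$\sum_{i=1}^3X_i\frac{\partial F}{\partial X_i}=-2X_0^{2p-1}K,
\qquad K:=\sum_{i=1}^3a_iX_iU_i.$$
An irreducible curve in $\Sigma$ cannot lie in $\{X_0=0\}$. It would
therefore lie in $\{K=0\}$ and contain a point $x\in\Pp^2(\F_p)$. But
$K(x)=\sum a_ix_i^{p+1}\ne0$ by the choice of the $a_i$. So $\Sigma$
is finite, and in particular $F$ is absolutely irreducible.

The equation of a plane $\Pi$ over $\fq$ induces an $\F_p$--linear map
$\F_p^4\to\fq$, which has a nonzero kernel. Thus $\Pi$ meets $\Sigma$,
and the section $F|_\Pi=0$ is singular as a scheme.

The underlying reduced curve is singular too. Otherwise it is
irreducible, and $F|_\Pi=G^k$ with $G$ irreducible and $k>1$. As $k$
divides $3p$, we have $k\ge3$. Since $H$ is squarefree,
$\Lambda:=\Pi\cap\{X_0=0\}$ is a line. If $H|_\Lambda\ne0$, each zero
of $H$ on $\Lambda$ lies on at least three of the $3p$ lines. On the
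triangle only the vertices do so. Then $\Lambda$ contains two vertices
and is a side, contrary to $H|_\Lambda\ne0$. If $H|_\Lambda=0$, then
$V\cap\Pi=\Lambda$ and $\Pi=\{h=cX_0\}$ for a linear factor $h$ of
$H$. Here $c\ne0$, because $(1:0:0:0)\in V$. Hence $h$ divides
$F|_\Pi$ exactly once, contrary to $k\ge3$.
\end{proof}

\section{Existence of smooth $\fq$--rational points}

As in \cite[Section 7]{CaMaPr15}, we look for a rational point on a
nonsingular section.

\begin{theorem}\label{th: existence}
If $q>\max\{E,b^{2/m}\}$, then $\Vsm(\fq)$ is nonempty.
\end{theorem}
\begin{proof}
The section given by Theorem \ref{th: Bertini} lies in $\Vsm$. By
(\ref{eq: Deligne}), it has at least $p_m-bq^{m/2}>0$ points over
$\fq$.
\end{proof}

\begin{corollary}\label{coro: existence}
The set $\Vsm(\fq)$ is nonempty if $m=1$ and $q>D^2\delta^2$, or if
$m=2$ and $q>D^3\delta$.
\end{corollary}
\begin{proof}
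By (\ref{eq: Betti}), the maximum in Theorem \ref{th: existence} is at
most $D^2\delta^2$ for $m=1$ and equals $D^3\delta$ for $m=2$.
\end{proof}

\section{Estimates on the number of $\fq$--rational points}

In this section $S$ denotes either $V(\fq)$ or $\Vsm(\fq)$. The two
sets can be treated together, because they agree on every transversal
section.

\begin{theorem}\label{th: estimate}
For every $q$ we have
$$\big||S|-p_r\big|\le b\,q^{m/2}p_{s+1}+4\delta E\,q^{r-1}.$$
\end{theorem}
\begin{proof}
Let $M$ be a linear space over $\fq$ such that $V\cap M$ has pure
dimension $k$. By (\ref{eq: upper bound}) we have
$0\le|S\cap M|\le\delta p_k$. As $\delta\ge2$, this gives
\begin{equation}\label{eq: trivial}
\big||S\cap M|-p_k\big|\le(\delta-1)p_k.
\end{equation}
For $q\le E$ the theorem follows by taking $M=\Pp^n$, since then
$p_r\le2Eq^{r-1}$.

Assume $q>E$, and let $(\ell_1,\ldots,\ell_{s+1})$ be given by Theorem
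\ref{th: Bertini}. The section it defines has at most $\delta<q$
irreducible components, and fewer than $q$ proper subspaces cannot
cover $\fq^{n+1}$. So some linear form $\ell_0$ over $\fq$ vanishes
identically on none of the components. Define $L$ and $L_y$ from
$(\ell_0,\ldots,\ell_{s+1})$. Then $V\cap L$ has pure dimension $m-1$,
each $V\cap L_y$ has pure dimension $m$, and $L_{y^*}$ is transversal
for $y^*:=(1:0:\cdots:0)$.

The $p_s$ lines over $\fq$ through $y^*$ cover $\Pp^{s+1}(\fq)$. Along
any one of them, after a linear change of $\ell_1,\ldots,\ell_{s+1}$,
the spaces $L_y$ have equations
$$\ell_1=\cdots=\ell_s=y_0\ell_{s+1}-y_{s+1}\ell_0=0.$$
By Proposition \ref{prop: pencil}, there are thus at most $Ep_s$
points $y\in\Pp^{s+1}(\fq)$ for which $L_y$ is not transversal.

Each point of $S\setminus L$ lies in exactly one $L_y$ with
$y\in\Pp^{s+1}(\fq)$. Together with the identity
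$p_r=p_{s+1}p_m-(p_{s+1}-1)p_{m-1}$, this yields
$$|S|-p_r=\sum_{y\in\Pp^{s+1}(\fq)}\big(|S\cap L_y|-p_m\big)
-(p_{s+1}-1)\big(|S\cap L|-p_{m-1}\big).$$
Apply (\ref{eq: Deligne}) to the transversal $L_y$, and
(\ref{eq: trivial}) to the other $L_y$ and to $L$. Since
$(p_{s+1}-1)p_{m-1}=qp_sp_{m-1}\le p_sp_m$, we obtain
$$\big||S|-p_r\big|\le b\,q^{m/2}p_{s+1}+(\delta-1)(E+1)p_sp_m.$$
It remains to note that $(\delta-1)(E+1)\le\delta E$ and
$p_sp_m\le4q^{r-1}$.
\end{proof}

Since $s$ is only an upper bound for $\dim\Sigma$, Theorem
\ref{th: estimate intro} amounts to the cases $s=r-2$ and $s=r-3$.

\begin{corollary}\label{coro: estimate}
If $s=r-2$, then
$$\big||S|-p_r\big|\le(\delta(D-2)+2)\,q^{r-1/2}+5D^2\delta^2q^{r-1}.$$
If $s=r-3$, then $\big||S|-p_r\big|\le5D^3\delta^2q^{r-1}$.
\end{corollary}
\begin{proof}
For $m=1$ we have $b=\delta(D-2)+2$, and the first term in Theorem
\ref{th: estimate} is $bq^{1/2}p_{r-1}\le bq^{r-1/2}+2bq^{r-1}$. For
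$m=2$ that term is $bqp_{r-2}\le2bq^{r-1}$. In both cases
(\ref{eq: Betti}) gives $2b\le\delta E=D^{m+1}\delta^2$, and the
estimates follow.
\end{proof}

\end{document}
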